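# The curve–net theorem without non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stange proved that non-degenerate elliptic nets over a field correspond to Weierstrass cubics with marked points, and left the degenerate case open. We prove a structure theorem for all elliptic nets, on any abelian group and over any field. We extend her bijection to local rings and to all tuples of nonsingular points whose reductions generate a group of order at least four. We classify all nets on $\mathbb Z^n$ whose support does not lie in finitely many hyperplanes. Finally, we show that the remaining nets satisfy a universality theorem of Mnëv type.

## 1. Introduction

Let $A$ be an abelian group and $R$ a commutative ring. For $W:A\to R$ put
$$M_s(p,q)=W(p+q+s)\,W(p-q).$$
An *elliptic net* is an odd function $W$ with $W(0)=0$ such that, for all $p,q,r,s\in A$,
$$M_s(p,q)M_s(r,0)+M_s(q,r)M_s(p,0)+M_s(r,p)M_s(q,0)=0.\tag{1}$$
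This is Stange's recurrence. Over a domain, oddness is automatic (take $p=q$, $r=s=0$).

A *Weierstrass cubic* is a possibly singular curve
$$C:\ Y^2+h(X)Y=f(X),\qquad h=a_1X+a_3,\quad f=X^3+a_2X^2+a_4X+a_6.$$
Its smooth locus $C_{ns}$ is a group with identity $O$. A *unihomothety* is a change of variables $(X,Y)\mapsto(X+r,\,Y+sX+t)$. Two nets on $\mathbb Z^n$ are *scale equivalent* if they differ by a factor $g(v)=\prod_{i\le j}c_{ij}^{v_iv_j}$ with $c_{ij}\in R^\times$.

### Previous results

Call a net on $\mathbb Z^n$ over a field *non-degenerate* if it is nonzero at all $e_i$, $2e_i$ and $e_i\pm e_j$ $(i\neq j)$, and also at $3e_1$ when $n=1$.

* Extending work of Ward [Wa] and Swart [Sw], Stange [St, Theorem 7.4] gave a bijection between scale classes of non-degenerate nets and unihomothety classes of tuples $(C,P_1,\dots,P_n)$. Here the $P_i$ are nonsingular, and $P_i$, $2P_i$, $P_i\pm P_j$ (and $3P_1$ if $n=1$) differ from $O$. Her closing remark leaves degenerate nets, including those coming from singular points, as future work.
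* Akbary, Bleaney and Yazdani [ABY] gave a condition for the zero set of a net to be a subgroup. They proved quasi-periodicity when this subgroup has index at least $4$.
* Xu [Xu] developed the rank-one theory over rings and classified all rank-one nets over a field.
* Au-Yeung [AY] proved vanishing results for rank-two net polynomials at a singular point.

I know of no earlier classification of degenerate nets in rank at least two.

### Definitions

The *support* of $W$ is $\Sigma=\{v:W(v)\in R^\times\}$. Call $W$ *thick* if $a,b,a+b,a-b\in\Sigma$ for some $a,b$, and *thin* otherwise.

A *triangle* is an unordered triple $T=(u,v,w)$ of elements of $\Sigma$, repetitions allowed, with $u+v+w=0$. For $p\in\Sigma$ put
$$\ell_T(p)=\frac{W(u-p)W(v-p)W(w-p)}{W(p)^3\,W(u)W(v)W(w)}.$$

A *model* of $W$ is a Weierstrass cubic $C$ over $R$, with a map $P=(x,y)$ from $\Sigma$ to the affine points of $C(R)$, satisfying three conditions.

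* **(M1)** $x(q)-x(p)=\dfrac{W(p+q)W(p-q)}{W(p)^2W(q)^2}$ for $p,q\in\Sigma$.
* **(M2)** $P(-p)=-P(p)$, that is, $y(-p)=-y(p)-h(x(p))$.
* **(M3)** For each triangle $T$ there is $L_T\in R[X]$ of degree at most $1$ such that $\ell_T=y-L_T(x)$ on $\Sigma$ and $f-L_T^2-hL_T=\prod_{u\in T}(X-x(u))$.

By (M3), the line $Y=L_T(X)$ meets $C$ exactly in the points $P(u)$, $u\in T$, counted with multiplicity. Unihomotheties carry models to models, and scale equivalent nets have the same models.

Let $K$ be a field and $B\subset A$ a subgroup. A $K^\times$-valued function $\gamma$ on a coset of $B$ is a *Gaussian with form $\beta$* if $\beta:B\times B\to K^\times$ is bilinear and
$$\gamma(v+b+b')\gamma(v)=\beta(b,b')\,\gamma(v+b)\gamma(v+b')$$
for all $v$ in the coset and all $b,b'\in B$. For $B\cong\mathbb Z^m$ these are, in coordinates $k_i$, the functions $c\prod_i c_i^{k_i}d_i^{k_i(k_i-1)/2}\prod_{i<j}d_{ij}^{k_ik_j}$.

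### New results

**Theorem A (structure of all nets).** *Let $K$ be a field, $A$ any abelian group, and $W:A\to K$ a nonzero elliptic net. Let $\Lambda=\{\lambda:\Sigma+\lambda=\Sigma\}$.*

*(a) If $W$ is thick, it has a model $(C,P)$, unique up to unihomothety. The set*
$$B=\Lambda\cup\{v\in\Sigma: P(v)\text{ is nonsingular}\}$$
*is a subgroup. Extended by $O$ on $\Lambda$, the map $P$ is a homomorphism $B\to C_{ns}(K)$ with kernel $\Lambda$.*

*If $W$ is thin, put $B=\Lambda$. In both cases the following hold.*

*(b) $\Sigma\setminus B$ is a union of cosets of $B$. On each of them $W$ is a Gaussian, and these Gaussians all have the same form.*

*(c) Two cosets of $B$ that meet $\Sigma$ and are congruent modulo $2A+B$ are equal or opposite.*

*(d) If $A/B$ has an element $t+B$ of order $2$, then $W$ is thin and $\Sigma=t+B$. In particular that element is unique.*

*Consequently, if $A=\mathbb Z^n$, then $\Sigma$ meets at most $2^{\,n+1-\operatorname{rank}B}$ cosets of $B$.*

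Call a net *regular* if $A\setminus\Sigma$ is a subgroup of index at least $4$, possibly infinite.

**Theorem B (the bijection).** *Let $R$ be a local ring with residue field $k$. There is a bijection between*

* *scale classes of regular nets $W:\mathbb Z^n\to R$, and*
* *unihomothety classes of pairs $(C,\phi)$, where $C$ is a Weierstrass cubic over $R$ and $\phi:\mathbb Z^n\to C_{ns}(R)$ is a homomorphism whose image in $C_{ns}(k)$ has at least $4$ elements.*

*Under it, $\Sigma$ is the set of $v$ for which $\phi(v)$ does not reduce to $O$, and $(C,\phi|_\Sigma)$ is a model of $W$.*

This contains Stange's bijection. Indeed, a non-degenerate net is thick and its points $P(e_i)$ are nonsingular by (6) below, so it is regular by Theorem A(a). Even over a field, Theorem B covers nets that are degenerate in every basis, such as those with image $E[2]$, or with finite image and $n$ large.

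The bound $4$ is sharp. The sequence of the $3$-torsion point $(0,0)$ on $Y^2+a_1XY+Y=X^3$ begins $1,1,0,-1$, and so does not depend on $a_1$.

**Theorem C (classification).** *Let $K$ be a field and $A=\mathbb Z^n$. The elliptic nets $A\to K$ whose support is not contained in finitely many affine hyperplanes are exactly the following functions, each extended by zero.*

* *(I) A regular net on a subgroup of finite odd index.*
* *(II) An odd function on $(v+\Lambda)\cup(-v+\Lambda)$ that is Gaussian on $v+\Lambda$, where $\Lambda$ has finite odd index and $v\notin\Lambda$.*
* *(III) An odd Gaussian on $v+\Lambda$, where $A/\Lambda$ is finite and $v+\Lambda$ is its only element of order $2$.*

*Moreover, with no condition on the support, the thick nets with smooth cubic are exactly the extensions by zero of regular nets with smooth cubic from subgroups $B$ such that $A/B$ has no $2$-torsion.*

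When $B$ has infinite index, Theorem A leaves finitely many Gaussians, but does not say which choices of them satisfy (1). The last theorem shows that this residual question encodes arbitrary polynomial equations, already when $B=0$. For a finite set $S\subset\mathbb Z^n$, let $\mathcal N_S$ be the affine scheme whose $R$-points are the nets that take unit values on $S$ and vanish off $S$.

**Theorem D (universality).** *For every affine scheme $\mathcal X$ of finite type over $\mathbb Z$ there are $n$, $l$ and a finite $S\subset\mathbb Z^n$ such that $\mathcal N_S\cong U\times\mathbb G_m^l$, where $U$ is an open subscheme of $\mathcal X\times\mathbb A^1$ that surjects onto $\mathcal X$.*

Thus, for an infinite field $K$, the set $S$ is the support of a $K$-valued net if and only if $\mathcal X(K)\ne\emptyset$. For example, for each prime $p$ some finite set is the support of a net in characteristic $p$ and in no other characteristic.

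**Sources of ideas.** Conditions (M1) and (M3) imitate classical formulas for the Weierstrass $\sigma$-function. The existence part of Theorem B uses Stange's net polynomials. Lemma 4.2 is guided by the theorem of the cube and by the quasi-periodicity in [ABY]. The symmetric form (11) of the recurrence is Weierstrass's three-term equation, and its symmetry (12) appears in [Xu, §2]. Theorem D is modelled on the theorems of Mnëv [Mn] and Vakil [Va], but does not use them.

## 2. The cubic of a thick net

**Proposition 2.1.** *A thick net over a local ring $R$ has a model, unique up to unihomothety.*

*Proof.* **The function $x$.** Take $s=0$ and $p,q,r\in\Sigma$ in (1), and divide by $W(p)^2W(q)^2W(r)^2$. This gives a function $x:\Sigma\to R$ satisfying (M1). It is even and unique up to an additive constant.

Call $u,v\in\Sigma$ *apart* if $x(u)-x(v)$ is a unit, or equivalently if $u\pm v\in\Sigma$. Fix $a,b$ apart and let $T_0=(a,b,-a-b)$. Since $R$ is local, each $u\in\Sigma$ is apart from $a$ or from $b$. So $u$ lies in a triangle that shares a vertex with $T_0$.

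**Identities for triangles.** For a triangle $T$, a vertex $u\in T$ and $p\in\Sigma$, the definitions give
$$\begin{gathered}\ell_T(u)=0,\qquad \ell_T(-u)=-\frac{W(2u)}{W(u)^4},\qquad \ell_{-T}(p)=-\ell_T(-p),\\ \ell_T(p)\ell_T(-p)=-\prod_{v\in T}\bigl(x(p)-x(v)\bigr).\end{gathered}\tag{2}$$

Let $T=(s,p,-s-p)$ and $T'=(s,q,-s-q)$ be triangles with a common vertex, and put
$$\kappa=\frac{W(s)W(p+q+s)W(p-q)}{W(p)W(p+s)W(q)W(q+s)}.$$
For $r\in\Sigma$, the definition of $\ell_T$ and relation (1) give, respectively,
$$\ell_T(r)=\frac{W(s-r)}{W(r)^3W(s)}\cdot\frac{M_s(p,r)}{M_s(p,0)},\tag{3}$$
$$\frac{M_s(p,r)}{M_s(p,0)}-\frac{M_s(q,r)}{M_s(q,0)}=\kappa\,\frac{W(r+s)W(r)}{W(s)}.\tag{4}$$
Together with (M1), these yield
$$\ell_T-\ell_{T'}=\kappa\,(x-x(s)).\tag{5}$$

**The function $y$.** Put $y=\ell_{T_0}$. Every triangle is linked to $T_0$ by a chain of triangles in which consecutive ones share a vertex. By (5), $\ell_T=y-L_T(x)$ for some $L_T$ of degree at most $1$. This polynomial is unique because $a,b$ are apart.

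Put $h=-L_{-T_0}$. The third identity in (2) gives (M2). The first two then give
$$\frac{W(2u)}{W(u)^4}=2y(u)+h(x(u))\qquad(u\in\Sigma).\tag{6}$$

**The cubic.** Define the monic cubic $f_T=\prod_{u\in T}(X-x(u))+L_T^2+hL_T$. The last identity in (2) says that
$$y^2+h(x)y=f_T(x)\quad\text{on }\Sigma.$$
It remains to show that the polynomial $f_T$ does not depend on $T$. It suffices to compare $T$ and $T'$ as above.

Write $g_p=(X-x(p))(X-x(p+s))$, and define $g_q$ likewise. Since $L_{T'}-L_T=\kappa(X-x(s))$, we have
$$f_T-f_{T'}=(X-x(s))\,E,\qquad E=g_p-g_q-\kappa(L_T+L_{T'}+h),$$
with $\deg E\le1$. The polynomial $E$ vanishes at $x(r)$ for any $r$ apart from $s$. By (M1),
$$g_p(x(s))=\frac{M_s(p,s)}{W(s)^4M_s(p,0)}.$$
So (4) with $r=s$ gives $g_p(x(s))-g_q(x(s))=\kappa W(2s)/W(s)^4$. Since $L_T(x(s))=L_{T'}(x(s))=y(s)$, equation (6) gives $E(x(s))=0$. Hence $E=0$, and we have a model.

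**Uniqueness.** A unihomothety brings any model to one with $x(a)=0$ and $L_{T_0}=0$. Then (M1) determines $x$, condition (M3) for $T_0$ determines $y$ and $f$, and (M2) at $a$ and $b$ determines $h$. ∎

## 3. Proof of Theorem A

Note that $\Lambda\cap\Sigma=\emptyset$, because $0\notin\Sigma$.

**Lemma 3.1.** *If $p+q,\ p-q\in\Sigma$, then $p,q\in\Sigma\cup\Lambda$.*

*Proof.* Suppose $W(q)=0$. Then (1) with $s=0$ reads $M_0(p,q)W(r)^2=M_0(r,q)W(p)^2$. For every $r\in\Sigma$ the left side is nonzero, so $r\pm q\in\Sigma$. Thus $q\in\Lambda$. The same argument applies to $p$. ∎

**Proof of (a).** Proposition 2.1 gives the model. The cubic has at most one singular point $Z$. At such a point $2Y+h(X)=0$, and every line through it meets $C$ there with multiplicity at least $2$. We use the convention $Q+Z=Z$ for $Q\in C_{ns}(K)$. Let $u,v\in\Sigma$.

(i) *If $u+v\in\Sigma$ and $P(u)$ is nonsingular, then $P(u+v)=P(u)+P(v)$.*

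The line of the triangle $(u,v,-u-v)$ meets $C$ in $P(u)$, $P(v)$ and $-P(u+v)$. Either all three points are nonsingular, or the last two both equal $Z$. In either case the claim follows.

(ii) *If $P(u)\ne P(v)$, then $u-v\in\Sigma$.*

If $x(u)\ne x(v)$, use (M1). Otherwise take a triangle $T$ containing $u$. Then $\ell_T(v)=y(v)-y(u)\neq0$, so $W(u-v)\ne0$.

(iii) *If $P(u)=P(v)$ is nonsingular, then $u-v\in\Lambda$.*

First, $u-v\notin\Sigma$, since otherwise (i) would make the affine point $P(u-v)$ equal to $O$. Choose $r$ apart from $u$. Then $r+u\in\Sigma$, and $P(r+u)=P(r)+P(u)\ne P(v)$ by (i). By (ii), $r+u-v\in\Sigma$. Symmetrically, $r-u+v\in\Sigma$. Lemma 3.1 now gives $u-v\in\Lambda$.

Put $P=O$ on $\Lambda$. By (ii), $P(v+\lambda)=P(v)$ for $v\in\Sigma$ and $\lambda\in\Lambda$. Combining this with (i), and with (ii) and (iii) applied to $u$ and $-v$, we obtain
$$u\in B,\ v\in\Sigma\cup\Lambda\quad\Longrightarrow\quad u+v\in\Sigma\cup\Lambda,\quad P(u+v)=P(u)+P(v).\tag{7}$$
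This proves (a). It also shows that $\Sigma\setminus B$ is a union of cosets of $B$, which for thin nets holds by definition. For a thick net, $B$ meets $\Sigma$, because $P$ takes at least two values on $\Sigma$.

For every nonzero net we now have
$$p+q,\ p-q\in\Sigma\quad\Longrightarrow\quad p\in B\ \text{ or }\ q\in B.\tag{8}$$
Otherwise Lemma 3.1 puts $p,q$ in $\Sigma\setminus B$. Then $W$ is thick and $P(p),P(q)$ are distinct singular points, which is impossible.

**Proof of (c).** Let $u,v\in\Sigma$ with $u-v\in2A+B$. If both lie in $B$ there is nothing to prove, so assume $u\notin B$. Moving $u$ within its coset, we may assume $u-v=2q$. Apply (8) with $p=v+q$. Then $u+v=2p$ or $u-v=2q$ lies in $B$.

**Proof of (d).** Let $t\notin B$ and $2t\in B$. If $u,\ u+2t\in\Sigma$, then (8) applied to $(u+t,t)$ gives $u\in t+B$. Hence, if $2t\in\Lambda$, then $\Sigma=t+B$. In that case $B$ misses $\Sigma$, so $W$ is thin.

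It remains to show that $2t\in\Lambda$. This is clear for thin nets. For a thick net, choose $u\in\Sigma$ with $P(u)\ne-P(2t)$. By (7), $u+2t\in\Sigma$, so $u\in t+B$. Therefore $t\in\Sigma\setminus B$ and $P(t)=Z$. By (6), $W(2t)=0$, so $2t\in B\setminus\Sigma=\Lambda$.

**Proof of (b).** Let $v,v'\in\Sigma\setminus B$ and $b,b'\in B$. Relation (1) with $(p,q,r,s)=(v,v',-b',b+b')$ reads
$$\begin{aligned}&W(v+b+b')W(v)W(v'+b)W(v'+b')-W(v'+b+b')W(v')W(v+b)W(v+b')\\&\qquad=W(v+v'+b+b')\,W(v-v')\,W(b)\,W(b').\end{aligned}$$
The right side vanishes. For thin nets this is because $W(b)=0$. For thick nets, suppose $v+v'+b+b'$ and $v-v'$ were both in $\Sigma$. Then (c) would give $2v\in B$ or $2v'\in B$, contradicting (d).

Hence
$$\beta(b,b')=\frac{W(v+b+b')W(v)}{W(v+b)W(v+b')}$$
is independent of $v\in\Sigma\setminus B$. It is symmetric. Evaluating $\beta(b,b')$ at $v$ and $\beta(b,b'')$ at $v+b'$ shows that their product is $\beta(b,b'+b'')$. This proves (b).

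Finally, let $A=\mathbb Z^n$. If $A/B$ has no $2$-torsion, then $A/(2A+B)$ has order $2^{n-\operatorname{rank}B}$, and the bound on the number of cosets follows from (c). Otherwise it follows from (d). ∎

## 4. Proof of Theorem B

In this section $A=\mathbb Z^n$, the subgroup $\Lambda\subset A$ has index at least $4$, and $\Sigma=A\setminus\Lambda$. Congruences are modulo $\Lambda$. Let $H$ be an abelian group, written multiplicatively.

### Two extension lemmas

**Lemma 4.1.** *Let $\rho:\Sigma\to H$. Suppose that for each $d\in\Sigma$, the quotient $\rho(v+d)/\rho(v)$ is the same for all $v$ for which it is defined. Then $\rho=\xi\chi$ for a unique constant $\xi\in H$ and a unique homomorphism $\chi:A\to H$.*

*Proof.* The hypothesis also holds for $d\in\Lambda$. Indeed, if $v\not\equiv v'$, then the hypothesis for $v-v'$ gives $\rho(v+d)/\rho(v'+d)=\rho(v)/\rho(v')$. If $v\equiv v'$, compare both with an element of another nonzero class.

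So $\chi(d)=\rho(v+d)/\rho(v)$ is well defined for all $d\in A$. It is a homomorphism because we can choose $v$ with $v,\ v+d,\ v+d+d'\in\Sigma$. Then $\rho/\chi$ is constant. Uniqueness is clear. ∎

For $g:A\to H$ with $g(0)=1$, put
$$\Theta(p,q,s)=\frac{g(p+q+s)g(p)g(q)g(s)}{g(p+q)g(p+s)g(q+s)}.$$
Call $g$ a *quadratic form* if it is even and $\Theta=1$. In that case $g(p+q)/(g(p)g(q))$ is bilinear, and the quadratic forms are exactly the functions $\prod_{i\le j}c_{ij}^{v_iv_j}$.

For a function $g:\Sigma\to H$, consider the following expressions, whenever all arguments of $g$ lie in $\Sigma$:
$$J_1=\frac{g(p+q)g(p-q)}{g(p)^2g(q)^2},\qquad J_2=\frac{g(2p)}{g(p)^4},\qquad J_3=\frac{g(s)g(p+q+s)g(p-q)}{g(p)g(p+s)g(q)g(q+s)},$$
$$J_4=\frac{g(p+d+\lambda)\,g(p)\,g(q+\lambda)\,g(q+d)}{g(q+d+\lambda)\,g(q)\,g(p+\lambda)\,g(p+d)}\qquad(\lambda\in\Lambda,\ d\in\Sigma).$$

**Lemma 4.2.** *If $g:\Sigma\to H$ is even and $J_1=J_2=J_3=J_4=1$ identically, then $g$ extends to a quadratic form on $A$.*

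*Proof.* For $\lambda\in\Lambda$, the condition $J_4=1$ lets us apply Lemma 4.1 to $g(v+\lambda)/g(v)$. This gives
$$g(v+\lambda)=\xi(\lambda)\chi_\lambda(v)g(v)\qquad(v\in\Sigma).\tag{9}$$
Uniqueness in that lemma gives
$$\xi(0)=1,\qquad \xi(-\lambda)=\xi(\lambda),\qquad \xi(\lambda+\mu)=\xi(\lambda)\chi_\lambda(\mu)\xi(\mu).$$
Put $g=\xi$ on $\Lambda$. Then $g$ is even and (9) holds for all $v\in A$. It follows that $\Theta$ is $\Lambda$-periodic in each variable. So is
$$D(p,q):=\frac{g(p+q)g(p-q)}{g(p)^2g(q)^2}=\Theta(q,-q,p)^{-1}.$$

We first show that $D=1$. This is clear if $p$ or $q$ is $0$, and it is $J_1=1$ if $p,q,p\pm q\in\Sigma$. By periodicity, the only remaining case is $q=\pm p\in\Sigma$, where $D=g(2p)/g(p)^4$. If $2p\in\Sigma$, use $J_2=1$. If $\lambda=2p\in\Lambda$, choose $r\not\equiv0,p$. Then
$$1=D(r,p)D(r+p,p)=\frac{g(r+2p)g(r-p)}{g(r)g(r+p)g(p)^4}=\frac{\chi_\lambda(p)}{g(p)^4}.$$
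Equation (9) at $v=-p$ gives $\chi_\lambda(p)=\xi(\lambda)=g(2p)$. So $D=1$ in all cases.

If $p,\ q,\ s,\ p+s,\ q+s,\ p+q+s,\ p-q$ all lie in $\Sigma$, then $\Theta(p,q,s)=J_3/D(p,q)=1$. Otherwise, by periodicity, we may assume that one of these seven elements is $0$.

* If it is $p$, $q$, $s$ or $p+q+s$, then $\Theta=1$ directly.
* If it is $p+s$ or $q+s$, then $\Theta$ is a value of $1/D$.
* If $p=q$, then $\Theta=D(p+s,p)/D(p,p)$.

In each case $\Theta=1$. ∎

### From nets to pairs

We use the group law on the smooth locus of a Weierstrass cubic over a ring [DR, II.2.7]. Negation is $(x,y)\mapsto(x,-y-h(x))$, and three points have sum $O$ if their divisor is cut out by a line.

Let $W$ be regular, with $\Lambda=A\setminus\Sigma$. It is thick: take $a\not\equiv0$ and $b\not\equiv0,\pm a$. Let $(C,P)$ be its model. The reduction of $(C,P)$ is a model of the reduction of $W$. If some $P(t)$ had singular reduction, then (6) would give $2t\in\Lambda$, contradicting Theorem A(d). So $P$ takes values in $C_{ns}(R)$.

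For a triangle $T$, condition (M3) shows that the product of the ideals of the three points $P(u)$, $u\in T$, lies in the ideal $(Y-L_T(X))$. Both ideals define subschemes that are free of rank $3$ over $R$, so they are equal. Hence $P(u+v)=P(u)+P(v)$ whenever $u,v,u+v\in\Sigma$.

By Lemma 4.1, $P$ extends uniquely to a homomorphism $\phi:A\to C_{ns}(R)$. By Theorem A(a), the reduction of $\phi$ has kernel $\Lambda$. This defines the map in Theorem B.

Call a quantity *known* if it is given by a formula in the coefficients of $C$ and the coordinates of the points $\phi(v)$, $v\in\Sigma$, using ring operations and division by units. The formula may depend on $(C,\phi)$, but not otherwise on $W$.

**Lemma 4.3.** *The polynomials $L_T$, the values $\ell_T(p)$, and the expressions $J_1,\dots,J_4$ for $g=W$ are known.*

*Proof.* Let $T=(u,v,w)$ and write $P(u)=(x_u,y_u)$, $P(v)=(x_v,y_v)$. The slope $m$ of $L_T$ satisfies $m(x_u-x_v)=y_u-y_v$. Reducing the polynomial identity in (M3) modulo $(X-x_u)(X-x_v)$ also gives
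$$m\,(y_u+y_v+h(x_u))=x_u^2+x_ux_v+x_v^2+a_2(x_u+x_v)+a_4-a_1y_v.$$
The reductions of $P(u)$ and $P(v)$ are not opposite, so one of the two coefficients of $m$ is a unit. Thus $L_T$ and $\ell_T$ are known, and by (5) so is $\kappa$.

Now $J_1$ is known by (M1), $J_2$ is known by (6), and $J_3=\kappa$.

For $J_4$, put $s=d+\lambda$, $T=(s,p,-s-p)$ and $T'=(s,q,-s-q)$. With $\mu(p)=M_s(p,-d)/M_s(p,0)$ we have $J_4=\mu(q)/\mu(p)$.

If $2d\in\Sigma$, then (3) gives $J_4=\ell_{T'}(-d)/\ell_T(-d)$, a quotient of known units.

If $2d\in\Lambda$, then $d$ is apart from $p$ and from $p+s$. Equation (4) with $r=-d$, followed by the definitions, gives
$$J_4=1+\kappa\,\frac{W(\lambda)W(d)}{W(s)\mu(p)}=1+\frac{\kappa\,\ell_T(d)}{(x(d)-x(p))\,(x(d)-x(p+s))}.\qquad∎$$

We also need to recover $W$ on $\Lambda$. Choose $u\in\Sigma$, of order $2$ modulo $\Lambda$ if the index is $4$. Then choose $v\not\equiv0,\ u,\ -u,\ -2u$, and let $T=(u,v,w)$ with $w=-u-v$. For $\lambda\in\Lambda$ and $p=u-\lambda$, we have
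$$W(\lambda)=\ell_T(p)\,\frac{W(p)^3W(u)W(v)W(w)}{W(v-p)W(w-p)}.\tag{10}$$
All arguments on the right lie in $\Sigma$.

### Injectivity

Suppose $W$ and $W'$ give the same pair $(C,\phi)$. Then they have the same support. By Lemmas 4.3 and 4.2, the function $W'/W$ on $\Sigma$ extends to a quadratic form $g$. The nets $W'$ and $gW$ have the same model and agree on $\Sigma$. By (10) they are equal.

### Surjectivity

We use Stange's net polynomials [St, Theorem 4.6 and Propositions 3.8, 4.3]. They form an elliptic net on $\mathbb Z^m$ with values in the coordinate ring, over $\mathbb Z$, of a Weierstrass cubic with $m$ affine points and all $x_i-x_j$ inverted. Specialising them gives the following statement.

> Let $Q_i=(x_i,y_i)$, $1\le i\le m$, be affine points on a Weierstrass cubic over a ring, with $m\ge3$, all $x_i-x_j$ $(i\neq j)$ units, and $y_1=y_2=0$. Then there is a net $V$ on $\mathbb Z^m$ such that, for $i\ne j$ and $l\ge3$,
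> $$V(e_i)=V(e_i+e_j)=1,\qquad V(e_i-e_j)=x_j-x_i,\qquad V(2e_i)=2y_i+h(x_i),$$
> $$V(2e_1+e_2)=2x_1+x_2+a_2,\qquad V(e_1+e_2+e_l)=\frac{y_l}{(x_l-x_1)(x_l-x_2)}.$$

The net $V$ is thick. Over a local ring, normalise its model by $x(e_1)=x_1$ and $L_{T_0}=0$, where $T_0=(e_1,e_2,-e_1-e_2)$.

By (M1), $x(e_i)=x_i$ and $x(e_1+e_2)=-a_2-x_1-x_2$. So by (M3) the model has the given polynomial $f$. By (6) at $e_1$ and $e_2$, it has the given $h$. Also $y(e_l)=\ell_{T_0}(e_l)=y_l$. Thus the model is the given cubic, with $P(e_i)=Q_i$. If the $Q_i$ have nonsingular reduction, Theorem A(a) shows that $V$ is regular. The condition $y_1=y_2=0$ can always be arranged by a unihomothety.

Now let $(C,\phi)$ be given over $R$. Let $R'$ be the local ring of the smooth $R$-scheme $C_{ns}^{2n}$ at the generic point of its closed fibre. The map $R\to R'$ is flat and local, hence injective. Let $Q_1,\dots,Q_{2n}\in C_{ns}(R')$ be the projections, and put
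$$Q_{2n+i}=\phi(e_i)-Q_i-Q_{n+i}\qquad(1\le i\le n).$$
The reductions of these $3n$ points are nonzero, and no two are equal or opposite. Indeed, each such relation would involve one of the independent generic points with coefficient $\pm1$. So there is a regular net $V$ on $\mathbb Z^{3n}$ over $R'$ whose pair is $(C,\ e_i\mapsto Q_i)$.

Pull $V$ back along $e_i\mapsto e_i+e_{n+i}+e_{2n+i}$. This gives a regular net $W_1:A\to R'$ whose pair is $(C,\phi)$.

By Lemma 4.3, the expressions $J_i$ for $W_1$ lie in $R^\times$. By Lemma 4.2, the even function $W_1:\Sigma\to R'^\times/R^\times$ extends to a quadratic form. Lift its coefficients to obtain a quadratic form $g:A\to R'^\times$. Then $W=W_1/g$ takes values in $R^\times$ on $\Sigma$, and by (10) it takes values in $R$ on $\Lambda$. It is a regular net over $R$ whose pair is $(C,\phi)$. ∎

## 5. Proof of Theorem C

**Necessity.** Suppose $\Sigma$ is not contained in finitely many affine hyperplanes. By the last assertion of Theorem A, $B$ has finite index.

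If the index is even, then (d) and (b) give type (III).

If the index is odd, then $2A+B=A$. For a thin net, (c) and (b) give type (II). For a thick net, $B$ meets $\Sigma$, so (c) gives $\Sigma\subset B$.

Whenever $W$ is thick and $\Sigma\subset B$, the zero set of $W|_B$ is $\Lambda$. Thickness excludes $[B:\Lambda]\le3$, so $W|_B$ is regular. This gives type (I). Together with (d), it also gives necessity in the last assertion, since $\Sigma\subset B$ when $C$ is smooth.

**Extension by zero.** Suppose $A/B$ has no $2$-torsion, and extend a net on $B$ by zero. If the first term of (1) is nonzero, then $r,\ r+s,\ p-q,\ p+q+s\in B$. Hence $r,s,2p\in B$, and so $p,q,r,s\in B$. In that case (1) holds. The other two terms are treated in the same way, so the extension is a net.

**Types (II) and (III).** Fix $s$, and work modulo $\Lambda$. We claim there are disjoint sets $I,J\subset A$ such that $M_s(p,q)\ne0$ exactly when one of $p,q$ lies in $I$ and the other in $J$.

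* In type (III), the condition is $2q+s\equiv0$ and $p\equiv q+v$. The solutions of $2q+s\equiv 0$ form either the empty set or two cosets $I,J$.
* In type (II), take $J=\{q:2q+s\equiv0\}$ and $I=\{p:2p+s\equiv\pm2v\}$. The set $J$ is one coset. The set $I$ consists of two cosets, interchanged by $p\mapsto-s-p$. This substitution preserves $M_s(p,q)$.

For $p\in I$, $q\in J$ and $\lambda,\mu\in\Lambda$, the Gaussian property gives
$$\frac{M_s(p+\lambda,q+\mu)\,M_s(p,q)}{M_s(p+\lambda,q)\,M_s(p,q+\mu)}=\beta(\lambda,\mu)\beta(\lambda,-\mu)=1.$$
So the $I\times J$ block of $M_s$ has rank at most one. Hence $M_s(p,q)=\alpha(p)\delta(q)-\alpha(q)\delta(p)$ for functions $\alpha,\delta$ supported on $I,J$ respectively. Relation (1) is then the Plücker identity for $2\times2$ determinants.

Finally, a coset of a subgroup of finite index is not covered by finitely many affine hyperplanes. In each of the three types, the support contains such a coset with at most one hyperplane removed. So all three types have the stated property. ∎

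## 6. Proof of Theorem D

### Step 1: a presentation of $U$

By a *system* we mean finitely many unknowns $t$, each with $t$ and $1-t$ invertible, subject to finitely many equations of the forms
$$t+t'=1,\qquad tt'=t''.$$
We require that the unknowns in each equation are distinct and that every unknown occurs in some equation. We construct a system that defines a scheme $U$ as in the theorem.

Embed $\mathcal X$ in affine space with coordinates $\xi_i$, and let $\tau$ be the coordinate on $\mathbb A^1$. Put $z_0=\tau$ and $z_i=\xi_i+\tau$. Then $\mathcal X\times\mathbb A^1$ is cut out by finitely many equations $F=G$, where $F,G$ are polynomials in the $z_i$ with nonnegative integer coefficients. Replace each equation by
$$z_0^N+z_0F=z_0^N+z_0G,$$
with $N$ greater than the degrees of $z_0F$ and $z_0G$. This changes nothing where $z_0$ is invertible.

Compute each monomial by successive multiplications. Compute each side by adding one monomial at a time to $z_0^N$. Introduce an unknown for each $z_i$ and for each result of an operation. On $\mathcal X\times\mathbb A^1$, every such unknown $t$ is a monic polynomial of positive degree in $\tau$. So the open set $U$ where all $t$ and $1-t$ are invertible surjects onto $\mathcal X$.

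The equations now have the forms $tt'=t''$, $t+t'=t''$ and $t=t'$. Using new unknowns $u,u'$, make two replacements:

* replace $t+t'=t''$ by $ut''=t$, $u't''=t'$, $u+u'=1$;
* replace $t=t'$ by $t+u=1$, $t'+u=1$.

These do not change the scheme. The second device also produces copies of any unknown, so the two remaining requirements on a system can be met.

### Step 2: the lattice

Form the bipartite graph whose vertices are the unknowns and the equations, with an edge for each occurrence of an unknown in an equation. It has no multiple edges.

To each edge $e$ attach a Euclidean space $V_e=\mathbb R^4$. It has the standard orthonormal basis $\epsilon_1,\dots,\epsilon_4$ and the second orthonormal basis
$$\eta_1=\tfrac12(1,1,1,1),\quad \eta_2=\tfrac12(1,1,-1,-1),\quad \eta_3=\tfrac12(1,-1,1,-1),\quad \eta_4=\tfrac12(1,-1,-1,1).$$
Work in the orthogonal sum of the $V_e$. For a vertex $j$, let $F_j$ be the union, over the edges at $j$, of the $\epsilon$-bases if $j$ is an unknown, and of the $\eta$-bases if $j$ is an equation. Put
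$$\Delta_j=\{\pm\omega\pm\omega':\ \omega\ne\omega'\in F_j\}.$$
Let $A\cong\mathbb Z^n$ be the lattice spanned by all the $\Delta_j$.

**Claim 1.** *Every nonzero $v\in A$ has $|v|^2\ge2$, with equality only for $v\in\bigcup_j\Delta_j$.*

In $V_e$, the 24 vectors $\pm\epsilon_i\pm\epsilon_k$ coincide with the vectors $\pm\eta_i\pm\eta_k$. They span a root lattice $D_e$ of type $D_4$. The group $D_e^*/D_e\cong\mathbb F_2^2$ has as a basis the common class $\epsilon$ of the $\epsilon_i$ and the common class $\eta$ of the $\eta_i$. Each nonzero class has minimal length $1$. The shortest vectors in the classes $\epsilon$ and $\eta$ are the $\pm\epsilon_i$ and the $\pm\eta_i$.

Write the class of the $e$-component of $v$ as $c_e\epsilon+c'_e\eta$. The $c_e$ sum to zero around each unknown, and the $c'_e$ sum to zero around each equation.

If all the classes vanish, then $v\in\bigoplus D_e$ and the claim is clear. Otherwise at least two classes are nonzero, so $|v|^2\ge2$. In case of equality, $v$ has exactly two nonzero components, both of length $1$. Their edges share an unknown if $c\neq0$, and share an equation if $c'\ne0$. They cannot share both. So $v\in\Delta_j$ for the shared vertex $j$. This proves Claim 1.

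Call an element of $\bigcup\Delta_j$ *inner* if it lies in a single $V_e$, and *outer* otherwise. An outer vector lies in only one $\Delta_j$.

### Step 3: the recurrence on shortest vectors

Let $W:A\to R$ be odd and zero off $\bigcup\Delta_j$. Write $[a,b]=W(a+b)W(a-b)$. This symbol is alternating, and even in each argument. With
$$(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(p+\tfrac s2,\ q+\tfrac s2,\ r+\tfrac s2,\ \tfrac s2),$$
relation (1) becomes
$$[\alpha_1,\alpha_2][\alpha_3,\alpha_4]-[\alpha_1,\alpha_3][\alpha_2,\alpha_4]+[\alpha_1,\alpha_4][\alpha_2,\alpha_3]=0.\tag{11}$$
It is required for all quadruples in $\frac12A$ that are congruent modulo $A$.

For $(i,k,l)=(2,3,4),\ (3,2,4),\ (4,2,3)$, let $w_1,\dots,w_4$ be the values of $W$ at $\epsilon_1+\epsilon_i,\ \epsilon_1-\epsilon_i,\ \epsilon_k+\epsilon_l,\ \epsilon_k-\epsilon_l$. Direct substitution gives
$$[\epsilon_1,\epsilon_i]=w_1w_2,\quad[\epsilon_k,\epsilon_l]=w_3w_4,\quad[\eta_1,\eta_i]=w_1w_3,\quad[\eta_k,\eta_l]=w_2w_4.\tag{12}$$
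So the three terms of (11) are the same for the two bases.

**Claim 2.** *$W$ is a net if and only if (11) holds for all quadruples taken from a single $F_j$.*

Necessity is clear. For sufficiency, note that (11) is trivial if $\alpha_i=\pm\alpha_k$ for some $i\neq k$, or if all its terms vanish.

In every other case, Claim 1 gives $|\alpha_i\pm\alpha_k|^2\ge2$, and hence $|\alpha_i|^2+|\alpha_k|^2\ge2$, for all $i\ne k$. A nonzero term gives $\sum|\alpha_i|^2=4$. So the $\alpha_i$ are orthonormal, and $\Phi=\{\pm\alpha_i\pm\alpha_k\}$ is a root system of type $D_4$ inside $\bigcup\Delta_j$.

We show that $\Phi$ lies in one $\Delta_j$. For any $\theta\in\Phi$, the roots having inner product $\pm1$ with $\theta$ generate the lattice $\mathbb Z\Phi$. If all roots of $\Phi$ are inner, this puts $\Phi$ in one $V_e$. Otherwise take $\theta$ outer, say $\theta\in\Delta_j$. An inner vector not orthogonal to $\theta$ lies in $\Delta_j$. An outer vector of $\Delta_{j'}$, $j'\ne j$, has inner product $0$ or $\pm\frac12$ with $\theta$, because at most one edge joins $j$ and $j'$. Hence $\Phi\subset\mathbb ZF_j$, and so $\Phi\subset\Delta_j$.

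The root $\alpha_1+\alpha_2$ involves two elements of $F_j$. The three mutually orthogonal roots $\alpha_1\pm\alpha_3$ and $\alpha_2+\alpha_4$ have inner product $1$ with it, so each involves exactly one of these two elements. Two of the three involve the same one and, being orthogonal, involve the same pair. Therefore $\Phi$ consists of the 24 roots on four elements $\omega_1,\dots,\omega_4\in F_j$.

The $\alpha_i$ are unit vectors in the dual of $\mathbb Z\Phi$. Up to order and signs, they are therefore either the $\omega_i$, or the $\eta$-basis built from $(\omega_1,\omega_2,\omega_3,\pm\omega_4)$. By the computation (12), their relation (11) is equivalent to the one for the $\omega_i$. This proves Claim 2.

### Step 4: the support

Each $F_j$ is a union of ordered quadruples, one for each edge at $j$. Label their members as follows, using symbols $\mathsf a,\mathsf b$ private to the vertex $j$.

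| vertex | labels of the quadruples |
|---|---|
| unknown | $(\infty,0,1,\mathsf a)$ on every edge |
| $t+t'=1$ | $(\infty,0,1,\mathsf a)$ for $t$; $(\infty,1,0,\mathsf a)$ for $t'$ |
| $tt'=t''$ | $(\infty,0,1,\mathsf a)$ for $t$; $(\infty,0,\mathsf a,\mathsf b)$ for $t'$; $(\infty,0,1,\mathsf b)$ for $t''$ |

Let $S$ consist of the vectors $\pm\omega\pm\omega'$ for which $\omega,\omega'$ lie in one $F_j$ and have different labels. Let $W$ be odd, unit-valued on $S$ and zero elsewhere, over any ring $R$. Then $[\omega,\omega']$ is a unit if the labels differ, and is zero if they agree.

The relations (11) on $F_j$ hold if and only if
$$[\omega,\omega']=\delta_j\,\rho_\omega\rho_{\omega'}\det(\nu_\omega,\nu_{\omega'})\tag{13}$$
for data of the following kind:

* $\delta_j$ and the $\rho_\omega$ are units;
* each label other than $\infty$ has a value in $R$, the labels $0,1$ have values $0,1$, and the values of distinct labels differ by units;
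* $\nu_\omega=(1,0)$ if $\omega$ has label $\infty$, and $\nu_\omega=(c,1)$ if its label has value $c$.

Indeed, (13) implies (11). Conversely, take $\omega_\infty,\omega_0\in F_j$ with labels $\infty,0$, and put $m_\omega=([\omega,\omega_0],[\omega_\infty,\omega])$. Then (11) gives
$$\det(m_\omega,m_{\omega'})=[\omega_\infty,\omega_0]\,[\omega,\omega'].$$
Rescaling these vectors, and then their first coordinate, gives (13).

Normalise $\rho_\omega=1$ for the first member of one chosen quadruple in $F_j$. Then all the data in (13) are unique. The label values are cross-ratios of the matrix, and each ratio $\rho_\omega/\rho_{\omega'}$ can be read off using a vector with a third label.

For a quadruple, call the quotient $[\alpha_1,\alpha_3][\alpha_2,\alpha_4]/([\alpha_1,\alpha_4][\alpha_2,\alpha_3])$ its *cross-ratio*. For the three rows of the table, the cross-ratios are
$$\mathsf a;\qquad\quad \mathsf a,\ \ 1-\mathsf a;\qquad\quad \mathsf a,\ \ \mathsf b/\mathsf a,\ \ \mathsf b.$$

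It remains to decide which families of matrices (13) come from a function $W$, and in how many ways.

For a pair $\omega,\omega'$ giving outer vectors of $S$, the unit $W(\omega+\omega')$ is free and determines $W(\omega-\omega')$.

On the inner vectors of an edge $e$, we must solve the three systems (12), which involve disjoint sets of values of $W$. They are solvable exactly when the three terms of (11) agree at the two ends of $e$. Each system then has one free unit $w_1$. Since (11) holds at both ends, agreement is equivalent to two conditions.

1. The cross-ratios at the two ends of $e$ agree.
2. $[\epsilon_1,\epsilon_4][\epsilon_2,\epsilon_3]=[\eta_1,\eta_4][\eta_2,\eta_3]$.

Taken over all edges, the first condition says precisely that the label values come from a unique solution of the system of Step 1, that is, from a point of $U(R)$. The second condition determines the unit $\rho_{\epsilon_4}$ belonging to $e$, which occurs in it to the first power and occurs in no other condition. All remaining parameters are free units.

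These constructions are functorial in $R$. Hence $\mathcal N_S\cong U\times\mathbb G_m^l$ for some $l$. ∎
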